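\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\EE}{\mathrm{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of Tannaka-Krein duality for finite 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
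\maketitle

\begin{abstract}
Huang and Zhang proved that a finite 2-group $\CG$ is equivalent to the 2-group of symmetric monoidal auto-equivalences of the forgetful 2-functor $\omega \colon 2\rep(\CG) \to 2\vect$. We give an elementary proof. The modifications between two such auto-equivalences form a finite-dimensional cocommutative coalgebra whose group-like elements are the monoidal modifications. The theorem follows because this coalgebra, when nonzero, has a group-like element.
\end{abstract}

\tableofcontents

\section{Introduction}

Tannaka-Krein duality recovers a finite group $G$ from the forgetful functor $\rep(G) \to \vect$. The proof can be very short. By the Yoneda lemma, the endomorphisms of this functor form the group algebra $\bk[G]$. The monoidal ones are the group-like elements of $\bk[G]$, and these are the elements of $G$.

One categorical level higher, $G$ is replaced by a finite 2-group $\CG$ acting on finite semisimple categories. Elgueta \cite{Elg11} proposed to recover $\CG$ from the forgetful 2-functor $\omega \colon 2\rep(\CG) \to 2\vect$ along the same lines. He carried out the Yoneda step by showing that the regular 2-representation represents $\omega$. The reconstruction theorem $\CG \simeq \Aut^{\EE_4}(\omega)$, where the right-hand side consists of the symmetric monoidal auto-equivalences, is due to Huang and Zhang \cite[Theorem 4.1]{HZ23}. A related theorem of Green \cite{Gre23} recovers a finite semisimple Hopf category from its modules and their fiber 2-functor.

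The proof in \cite{HZ23} is the only one we know of. It constructs a quasi-inverse to the canonical functor $\Phi \colon \CG \to \Aut^{\EE_4}(\omega)$. An auto-equivalence of $\omega$ is restricted, through a Drinfeld centralizer, to the regular algebra $\fun(\CG,\vect)$, whose auto-equivalence 2-group is computed with characters in a skeletal model of $\CG$. The underlying transformation is then recovered by presenting $2\rep(\CG)$ as a 2-categorical Karoubi completion. The monoidal structures are treated separately, once for the regular algebra and once for $\omega$, by a vanishing result for symmetric 2-cocycles.

In this work we show directly that $\Phi$ is fully faithful and essentially surjective, without any of these ingredients. For $\phi,\psi \in \Aut^{\EE_4}(\omega)$ we consider the vector space $C(\phi,\psi)$ of \emph{all} modifications $\phi \Rrightarrow \psi$, including those that are neither monoidal nor invertible. It is an ordinary cocommutative coalgebra, and its group-like elements are the monoidal modifications. Both halves of the theorem can be read off from this.
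\begin{itemize}
\item The coalgebra $C(\Phi^g,\Phi^h)$ has the set $\CG(g,h)$ as a basis of group-like elements. So $\Phi$ is fully faithful.
\item Whenever there is a nonzero modification, there is a monoidal one. This yields monoidal modifications $\Phi^g \Rrightarrow \phi \Rrightarrow \Phi^g$ for a suitable $g$, and Schur's lemma makes them invertible. So $\Phi$ is essentially surjective.
\end{itemize}
Beyond the definitions, the proof needs only Maschke's theorem, Schur's lemma and the existence of maximal ideals. It also works in every positive characteristic that does not divide $\lvert \pi_2(\CG) \rvert$.

Several ideas are borrowed. The category $\vect_\CG$ and the functor $\Phi$ are those of \cite{HZ23}. Lemmas \ref{lem:regular} and \ref{lem:yoneda} are the Yoneda step of \cite{Elg11}, which also appears in \cite{HZ23}; we include their proofs. The coalgebra is modeled on the classical proof that two symmetric fiber functors on a tensor category are isomorphic. There the natural transformations are dual to a commutative algebra, whose characters are the monoidal transformations (see \cite[Theorem 3.2]{DM82}, \cite{Bic98} and \cite[Appendix B.4]{HM06}). Categories enriched in coalgebras are studied in \cite{BCV15}. Our contribution is to apply the fiber functor argument to modifications and to observe that it proves the whole reconstruction theorem.

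\smallskip
Section \ref{sec:preliminary} collects the linear algebra. Section \ref{sec:2-rep} spells out the definitions and constructs the coalgebra $C(\phi,\psi)$. The duality is stated and proved in Section \ref{sec:duality}.

\medskip
\noindent \textbf{Notations and Conventions.} The field $\bk$ is algebraically closed, and `linear' means $\bk$-linear. We write $\vect$ for finite-dimensional vector spaces, and $2\vect$ for the 2-category of finite semisimple categories, linear functors and natural transformations. The vector space with basis $S$ is $\bk[S]$. All 2-natural transformations are strong (that is, pseudonatural).

\section{Preliminaries} \label{sec:preliminary}

\subsection{Karoubi completion and Deligne tensor product} \label{sec:Kar}

The Karoubi completion $\Kar(\CC)$ of a linear category $\CC$ is obtained by adjoining finite direct sums and images of idempotents. It contains $\CC$ as a full subcategory. For $\CV \in 2\vect$, restriction of linear functors is an equivalence $\fun_\bk(\Kar(\CC),\CV) \to \fun_\bk(\CC,\CV)$.

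For $\CV,\CW \in 2\vect$, the Deligne tensor product $\CV \boxtimes \CW$ is the Karoubi completion of the category of \emph{pure tensors} $v \boxtimes w$, whose hom spaces are
\begin{equation} \label{eq:deligne}
\Hom(v \boxtimes w,v' \boxtimes w') = \Hom(v,v') \otimes_\bk \Hom(w,w') .
\end{equation}
Natural transformations can therefore be defined and compared on pure tensors. The associator, left unitor and braiding of $2\vect$ are the functors given by
\[
\alpha((u \boxtimes v) \boxtimes w) = u \boxtimes (v \boxtimes w) , \qquad \lambda(\bk \boxtimes v) = v , \qquad \beta(v \boxtimes w) = w \boxtimes v ,
\]
and by the same formulas on morphisms.

\subsection{Group-like elements}

An element $c$ of a coalgebra $(C,\Delta,\varepsilon)$ is \emph{group-like} if $\Delta(c) = c \otimes c$ and $\varepsilon(c) = 1$.

\begin{lem} \label{lem:group-like}
Let $C$ be a finite-dimensional coalgebra over $\bk$.
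\begin{enumerate}[(1)]
\item If $C$ has a basis of group-like elements, then it has no other group-like elements.
\item If $C$ is nonzero and cocommutative, then it has a group-like element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\{c_i\}$ be the basis. If $\sum_i x_i c_i$ is group-like, then $x_i x_j = 0$ for $i \neq j$ and $\sum_i x_i = 1$. So one coefficient is $1$ and the others vanish.

(2) The dual $C^*$ is a nonzero finite-dimensional commutative algebra. Its quotient by a maximal ideal is a finite extension of $\bk$, hence is $\bk$. The quotient map $C^* \to \bk$ is evaluation at some $c \in C$. It is multiplicative and unital, which says that $c$ is group-like.
\end{proof}

\section{2-representations and modifications} \label{sec:2-rep}

\subsection{The regular 2-representation}

A \emph{2-group} $\CG$ is a monoidal groupoid whose objects are invertible up to isomorphism. We denote its tensor unit by $e$, its group of isomorphism classes by $\pi_1(\CG)$, and the group $\CG(e,e)$ by $\pi_2(\CG)$. It is \emph{finite} if these two groups are finite. In this section $\CG$ is finite and $\lvert \pi_2(\CG) \rvert$ is nonzero in $\bk$. The second condition is automatic in characteristic zero.

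The 2-category $2\rep(\CG)$ consists of the categories $\CV \in 2\vect$ with a left action $\odot$ of $\CG$ by linear functors, the linear module functors, and the module natural transformations. We write $\fun_\CG(\CV,\CW)$ for its hom categories. It is symmetric monoidal. The unit is $\vect$ with the trivial action, and $\CG$ acts on $\CV \boxtimes \CW$ diagonally:
\[
g \odot (v \boxtimes w) = (g \odot v) \boxtimes (g \odot w) .
\]
The module constraints of $\CV \boxtimes \CW$, and those of a product $F \boxtimes H$ of module functors, are also defined factorwise. The functors $\alpha,\lambda,\beta$ are module functors, and their constraints are identities on the pure tensors displayed in Section \ref{sec:Kar}. The forgetful 2-functor $\omega \colon 2\rep(\CG) \to 2\vect$ preserves the symmetric monoidal structure strictly.

Let $\vect_\CG$ be the Karoubi completion of the linear category with the same objects as $\CG$ and with hom spaces $\bk[\CG(g,h)]$. The action $g \odot h = g \otimes h$ of $\CG$ on itself extends linearly to $\vect_\CG$. This is the \emph{regular 2-representation}.

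\begin{lem} \label{lem:regular}
\leavevmode
\begin{enumerate}[(1)]
\item The category $\vect_\CG$ is finite semisimple, and each of its simple objects is a direct summand of some $g \in \CG$.
\item For $\CV \in 2\rep(\CG)$, the functor $\fun_\CG(\vect_\CG,\CV) \to \CV$, $F \mapsto F(e)$, is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $g \otimes -$ is an equivalence, so $\CG(g,g) \simeq \pi_2(\CG)$. Thus $\vect_\CG$ is a direct sum, indexed by $\pi_1(\CG)$, of copies of the category of finitely generated projective $\bk[\pi_2(\CG)]$-modules. The object $g$ is the free module of rank one in its copy. Now apply Maschke's theorem.

(2) Restriction $\fun_\bk(\vect_\CG,\CV) \to \fun(\CG,\CV)$ is an equivalence. A module structure on a functor consists of natural isomorphisms subject to equations, and being a module natural transformation is also an equation. So restriction identifies $\fun_\CG(\vect_\CG,\CV)$ with the category of module functors $\CG \to \CV$. On this category, $F \mapsto F(e)$ has the quasi-inverse $v \mapsto (- \odot v)$, by the constraints $e \odot v \simeq v$ and $F(g) \simeq F(g \otimes e) \simeq g \odot F(e)$.
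\end{proof}

\subsection{Modifications}

A \emph{2-natural transformation} $\phi \colon \omega \Rightarrow \omega$ assigns a linear functor $\phi_\CV \colon \CV \to \CV$ to each 2-representation $\CV$. We abbreviate $\phi_\CV(v)$ to $\phi(v)$. In particular, $\phi(e)$ is an object of $\vect_\CG$, and $\phi(\bk)$ is an object of the unit $\vect$. To each module functor $F$ it assigns isomorphisms
\[
\phi_F \colon F(\phi(v)) \to \phi(F(v)) ,
\]
natural in $v$ and in $F$, such that $\phi_{HF} = \phi_H \circ H(\phi_F)$ and $\phi_{\id} = 1$.

A \emph{modification} $\Gamma \colon \phi \Rrightarrow \psi$ consists of morphisms $\Gamma_v \colon \phi(v) \to \psi(v)$, natural in $v \in \CV$ for each $\CV$, such that
\begin{equation} \label{eq:mod}
\Gamma_{F(v)} \circ \phi_F = \psi_F \circ F(\Gamma_v)
\end{equation}
for all module functors $F$. The modifications $\phi \Rrightarrow \psi$ form a vector space $C(\phi,\psi)$. The following is a case of the Yoneda lemma.

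\begin{lem} \label{lem:yoneda}
The map $C(\phi,\psi) \to \Hom_{\vect_\CG}(\phi(e),\psi(e))$, $\Gamma \mapsto \Gamma_e$, is a linear isomorphism.
\end{lem}

\begin{proof}
Let $f \colon \phi(e) \to \psi(e)$. For $v \in \CV$, Lemma \ref{lem:regular}(2) provides a module functor $F \colon \vect_\CG \to \CV$ and an isomorphism $i \colon F(e) \to v$. By naturality and \eqref{eq:mod}, a modification with $\Gamma_e = f$ must be given by
\[
\Gamma_v = \psi(i) \circ \psi_F \circ F(f) \circ \phi_F^{-1} \circ \phi(i)^{-1} .
\]
Conversely, define $\Gamma$ by this formula. Let $t \colon v \to v'$ be a morphism and let $(F',i')$ be a choice for $v'$. By Lemma \ref{lem:regular}(2), $t \circ i = i' \circ \tau_e$ for a module natural transformation $\tau \colon F \Rightarrow F'$. The naturality of $\tau$, and that of $\phi_F$ and $\psi_F$ in $F$, give $\psi(t) \circ \Gamma_v = \Gamma_{v'} \circ \phi(t)$. So $\Gamma_v$ is natural in $v$, and the case $t = 1$ shows that it does not depend on $(F,i)$. For a module functor $H \colon \CV \to \CW$, the choice $(HF,H(i))$ for $H(v)$ gives \eqref{eq:mod} for $H$. The choice $(\id,1)$ for $e$ gives $\Gamma_e = f$.
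\end{proof}

\subsection{The coalgebra of modifications}

Since $\omega$ is strict, the general definitions \cite[Chapter 2]{SP11} take the following form on pure tensors. A \emph{symmetric monoidal structure} on $\phi \colon \omega \Rightarrow \omega$ consists of isomorphisms
\[
\phi^2_{v,w} \colon \phi(v) \boxtimes \phi(w) \to \phi(v \boxtimes w) , \qquad \phi^0 \colon \bk \to \phi(\bk) .
\]
Here $\phi^2$ is a modification in two variables: it is natural in $v,w$, and for module functors $F,H$ it satisfies
\begin{equation} \label{eq:phi2}
\phi^2_{F(v),H(w)} \circ (\phi_F \boxtimes \phi_H) = \phi_{F \boxtimes H} \circ (F \boxtimes H)(\phi^2_{v,w}) .
\end{equation}
Put
\[
L^\phi \coloneqq \phi^2_{u \boxtimes v,w} \circ (\phi^2_{u,v} \boxtimes 1) , \qquad
R^\phi \coloneqq \phi^2_{u,v \boxtimes w} \circ (1 \boxtimes \phi^2_{v,w}) , \qquad
U^\phi \coloneqq \phi^2_{\bk,v} \circ (\phi^0 \boxtimes 1) .
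\]
The axioms are
\begin{equation} \label{eq:axioms}
\phi_\alpha \circ \alpha(L^\phi) = R^\phi , \qquad
\phi_\lambda \circ \lambda(U^\phi) = 1_{\phi(v)} , \qquad
\phi_\beta \circ \beta(\phi^2_{v,w}) = \phi^2_{w,v} ,
\end{equation}
together with the analogue of the second one for the right unitor. A modification $\Gamma \colon \phi \Rrightarrow \psi$ is \emph{monoidal} if
\begin{equation} \label{eq:monoidal}
\Gamma_{v \boxtimes w} \circ \phi^2_{v,w} = \psi^2_{v,w} \circ (\Gamma_v \boxtimes \Gamma_w) , \qquad \Gamma_\bk \circ \phi^0 = \psi^0 .
\end{equation}
Being symmetric imposes no further condition on a modification. Composites of monoidal modifications are monoidal, and so are their inverses when they exist.

For $t = \sum \Gamma^1 \otimes \dots \otimes \Gamma^n \in C(\phi,\psi)^{\otimes n}$, we write $t_{v_1,\dots,v_n} \coloneqq \sum \Gamma^1_{v_1} \boxtimes \dots \boxtimes \Gamma^n_{v_n}$, with the bracketing required by the context.

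\begin{prop} \label{prop:coalgebra}
Let $\phi,\psi \colon \omega \Rightarrow \omega$ be symmetric monoidal 2-natural transformations and let $C = C(\phi,\psi)$. There are unique linear maps $\Delta \colon C \to C \otimes C$ and $\varepsilon \colon C \to \bk$ such that
\begin{equation} \label{eq:Delta}
\Gamma_{v \boxtimes w} \circ \phi^2_{v,w} = \psi^2_{v,w} \circ \Delta(\Gamma)_{v,w} , \qquad \Gamma_\bk \circ \phi^0 = \varepsilon(\Gamma) \, \psi^0
\end{equation}
for all $\Gamma,v,w$. They make $C$ a finite-dimensional cocommutative coalgebra, whose group-like elements are exactly the monoidal modifications.
\end{prop}

\begin{proof}
By Lemma \ref{lem:yoneda} and \eqref{eq:deligne}, $C$ is finite-dimensional and the maps
\begin{equation} \label{eq:powers}
C^{\otimes n} \to \Hom\bigl(\phi(e)^{\boxtimes n},\psi(e)^{\boxtimes n}\bigr) , \qquad t \mapsto t_{e,\dots,e} ,
\end{equation}
are bijective. Define $\varepsilon(\Gamma) \coloneqq (\psi^0)^{-1} \circ \Gamma_\bk \circ \phi^0 \in \End(\bk) = \bk$. Put $\Theta_{v,w} \coloneqq (\psi^2_{v,w})^{-1} \circ \Gamma_{v \boxtimes w} \circ \phi^2_{v,w}$, and let $\Delta(\Gamma)$ be the unique tensor with $\Delta(\Gamma)_{e,e} = \Theta_{e,e}$. Both $\Xi = \Theta$ and $\Xi = \Delta(\Gamma)$ are natural in $v,w$, and by \eqref{eq:mod} and \eqref{eq:phi2} both satisfy
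\[
\Xi_{F(e),H(e)} \circ (\phi_F \boxtimes \phi_H) = (\psi_F \boxtimes \psi_H) \circ (F \boxtimes H)(\Xi_{e,e})
\]
for module functors $F,H$ out of $\vect_\CG$. By Lemma \ref{lem:regular}(2), every pair $(v,w)$ is isomorphic to some $(F(e),H(e))$. So the two families agree, which proves \eqref{eq:Delta}.

Each coalgebra axiom now comes from one equation in \eqref{eq:axioms}. Put
\[
l \coloneqq (\Delta \otimes \id)\Delta(\Gamma) , \qquad r \coloneqq (\id \otimes \Delta)\Delta(\Gamma) , \qquad c \coloneqq (\varepsilon \otimes \id)\Delta(\Gamma) .
\]
Two applications of \eqref{eq:Delta} give each of
\[
\Gamma_{(u \boxtimes v) \boxtimes w} \circ L^\phi = L^\psi \circ l_{u,v,w} , \quad
\Gamma_{u \boxtimes (v \boxtimes w)} \circ R^\phi = R^\psi \circ r_{u,v,w} , \quad
\Gamma_{\bk \boxtimes v} \circ U^\phi = U^\psi \circ (1 \boxtimes c_v) .
\]
In each line below, the first equality uses \eqref{eq:axioms} for $\phi$ and then \eqref{eq:mod}. The second uses the identities above or \eqref{eq:Delta}, and then \eqref{eq:axioms} for $\psi$.
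\begin{alignat*}{2}
\Gamma_{u \boxtimes (v \boxtimes w)} \circ R^\phi &= \psi_\alpha \circ \alpha(\Gamma_{(u \boxtimes v) \boxtimes w} \circ L^\phi) &&= R^\psi \circ \alpha(l_{u,v,w}) , \\
\Gamma_v &= \psi_\lambda \circ \lambda(\Gamma_{\bk \boxtimes v} \circ U^\phi) &&= c_v , \\
\Gamma_{w \boxtimes v} \circ \phi^2_{w,v} &= \psi_\beta \circ \beta(\Gamma_{v \boxtimes w} \circ \phi^2_{v,w}) &&= \psi^2_{w,v} \circ \beta(\Delta(\Gamma)_{v,w}) .
\end{alignat*}
Cancelling the isomorphisms $R^\psi$ and $\psi^2_{w,v}$, we obtain
\[
r_{u,v,w} = \alpha(l_{u,v,w}) , \qquad \Gamma_v = c_v , \qquad \Delta(\Gamma)_{w,v} = \beta(\Delta(\Gamma)_{v,w}) .
\]
Take $u = v = w = e$. By \eqref{eq:powers}, these equations say that $r = l$, that $\Gamma = c$, and that $\Delta(\Gamma)$ is a symmetric tensor. So $C$ is coassociative, left counital and cocommutative, and hence also right counital.

Finally, comparison of \eqref{eq:monoidal} with \eqref{eq:Delta} shows that $\Gamma$ is monoidal if and only if $\Delta(\Gamma) = \Gamma \otimes \Gamma$ and $\varepsilon(\Gamma) = 1$.
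\end{proof}

\section{Tannaka-Krein duality} \label{sec:duality}

Let $\Aut^{\EE_4}(\omega)$ be the 2-group whose objects are the symmetric monoidal 2-natural auto-equivalences of $\omega$ and whose morphisms are the invertible (symmetric) monoidal modifications. Its tensor product is composition. In characteristic zero, the following is \cite[Theorem 4.1]{HZ23}.

\begin{thm} \label{thm:main}
Suppose that $\CG$ is a finite 2-group and that the characteristic of $\bk$ is zero or does not divide $\lvert \pi_2(\CG) \rvert$. Then the action of $\CG$ on its 2-representations defines an equivalence of 2-groups $\Phi \colon \CG \to \Aut^{\EE_4}(\omega)$.
\end{thm}

A monoidal functor that is fully faithful and essentially surjective is a monoidal equivalence. The proof is divided accordingly.

\medskip
\noindent \textbf{Step 1}: Define the monoidal functor $\Phi$.
\smallskip

For $g \in \CG$, put $\Phi^g(v) \coloneqq g \odot v$, and let $\Phi^g_F \colon F(g \odot v) \to g \odot F(v)$ be the module constraint of $F$. Take $(\Phi^g)^2$ and $(\Phi^g)^0$ to be identities. Then \eqref{eq:phi2} is the definition of the constraint of $F \boxtimes H$, and every morphism in \eqref{eq:axioms} and in the right unit axiom is an identity. So $\Phi^g$ is a symmetric monoidal 2-natural transformation.

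For a morphism $a \colon g \to h$, put $\Phi^a_v \coloneqq a \odot 1_v$. Consider also the constraints $g \odot (h \odot v) \to (g \otimes h) \odot v$ and $v \to e \odot v$ of the 2-representations. All three families satisfy \eqref{eq:mod} by the axioms of a module functor. They satisfy \eqref{eq:monoidal} because the action is diagonal on $\CV \boxtimes \CW$ and trivial on $\vect$. Hence they are invertible monoidal modifications
\[
\Phi^g \Rrightarrow \Phi^h , \qquad \Phi^g \circ \Phi^h \Rrightarrow \Phi^{g \otimes h} , \qquad \id_\omega \Rrightarrow \Phi^e .
\]
The axioms of a module category say precisely that these data make $\Phi$ a monoidal functor. In particular, $\Phi^g$ is invertible because $g$ is.

\medskip
\noindent \textbf{Step 2}: Show that $\Phi$ is fully faithful.
\smallskip

Lemma \ref{lem:yoneda} identifies $C(\Phi^g,\Phi^h)$ with $\bk[\CG(g \otimes e,h \otimes e)]$ and sends $\Phi^a$ to $a \otimes 1_e$. So the family $(\Phi^a)_{a \in \CG(g,h)}$ is a basis of $C(\Phi^g,\Phi^h)$. Its members are monoidal, that is, group-like by Proposition \ref{prop:coalgebra}. By Lemma \ref{lem:group-like}(1), there are no other monoidal modifications $\Phi^g \Rrightarrow \Phi^h$, invertible or not.

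\medskip
\noindent \textbf{Step 3}: Show that $\Phi$ is essentially surjective.
\smallskip

Let $\phi \in \Aut^{\EE_4}(\omega)$. Every $\phi_\CV$ is an equivalence, so $\phi(e) \neq 0$. By Lemma \ref{lem:regular}(1), there is $g \in \CG$ such that $\phi(e)$ and $g \simeq \Phi^g(e)$ have a simple direct summand in common. By Lemma \ref{lem:yoneda}, both $C(\Phi^g,\phi)$ and $C(\phi,\Phi^g)$ are nonzero. Proposition \ref{prop:coalgebra} and Lemma \ref{lem:group-like}(2) then provide monoidal modifications
\[
\Gamma \colon \Phi^g \Rrightarrow \phi , \qquad \Gamma' \colon \phi \Rrightarrow \Phi^g .
\]
By Step 2, $\Gamma' \circ \Gamma = \Phi^a$ for some $a \colon g \to g$, so this composite is invertible.

Let $v$ be a simple object of any 2-representation. Then $\Gamma_v \colon g \odot v \to \phi(v)$ is a morphism between simple objects, and it is nonzero because $\Gamma'_v \circ \Gamma_v$ is invertible. By Schur's lemma it is an isomorphism. By additivity, $\Gamma_v$ is an isomorphism for every $v$. Thus $\Gamma$ is an isomorphism $\Phi^g \simeq \phi$ in $\Aut^{\EE_4}(\omega)$, which proves Theorem \ref{thm:main}. \qed

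\medskip
We end with three remarks that are not used in the proof.

\begin{rem}
The symmetric 2-cocycles of \cite{HZ23} can be located in this argument. If $\phi$ has the same underlying transformation as $\Phi^g$, then the algebra $C(\Phi^g,\phi)^*$ is a twisted group algebra of the character group of $\pi_2(\CG)$. Its commutativity is the symmetry of the twisting cocycle, and an algebra homomorphism to $\bk$ trivializes that cocycle. Lemma \ref{lem:group-like}(2) supplies such a homomorphism without first identifying the underlying transformation or extracting the cocycle.
\end{rem}

\begin{rem}
Every symmetric monoidal 2-natural transformation $\phi \colon \omega \Rightarrow \omega$ is an auto-equivalence. Indeed, Step 3 only needs that $\phi(e) \neq 0$ and that $\phi(v)$ has length at most $1$ for simple $v$. The first holds because $\bk \simeq \phi(\bk) \simeq F(\phi(e))$ for a module functor $F$ with $F(e) \simeq \bk$. For the second, write $\phi(e)$ as a summand of $g_1 \oplus \dots \oplus g_m$. Choosing $F$ with $F(e) \simeq v$ shows that $\phi(v)$ is a summand of $\bigoplus_i g_i \odot v$, so its length $\ell$ is at most $m$. The same bound for the simple objects $v^{\boxtimes n}$ gives $\ell^n \leq m$ for all $n$. Hence $\ell \leq 1$.
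\end{rem}

\begin{rem}
The condition on the characteristic is necessary for $\Phi$ to be an equivalence. Suppose that $\bk$ has characteristic $p$ and that $a \in \pi_2(\CG)$ has order $p$. For simple $v$, the morphism $\Phi^a_v$ is a scalar whose $p$-th power is $1$, so it is the identity. Thus $\Phi$ is not faithful.
\end{rem}

\end{document}
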